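\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cells}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Absence of Phase Transitions in One-Dimensional Quantum Gases\\ via Thermodynamic Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an interacting gas of bosons or fermions on the real line. The pair potential decays like $|r|^{-\alpha}$ with $\alpha>2$, may change sign, and need not have a hard core; for bosons it is superstable. We show that the pressure is real analytic in the temperature and the chemical potentials, with no restriction on either. This extends the theorems of van Hove and Dobrushin to quantum gases in the continuum. The proof uses a renewal decomposition over an uncountable non-compact alphabet of paths, similar to the alphabet of Athreya, Drewitz and Sun. Our letters are clusters of Brownian bridges, and the main step is a Ruelle--Perron--Frobenius estimate whose constants are uniform in the range of the interaction.
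\end{abstract}

\section{Introduction}

One-dimensional systems whose interactions decay fast enough are expected to have no phase transition at positive temperature. For classical particles this is well understood. Van Hove \cite{vH50} treated hard rods with an interaction of finite range, and the transfer operator of Ruelle \cite{Ru68} opened the way to infinite range. Dobrushin \cite{Do73} proved analyticity for potentials that decay like a power larger than two. See also \cite{CO81}, and \cite{CCO83} for superstable interactions.

For quantum systems the principle has been established on the lattice. Araki \cite{Ar69} treated spin chains of finite range. Longer tails were studied in \cite{PP23,KK25}, and analyticity of the free energy of long-range chains was obtained very recently in \cite{LR26}. Much less is known for quantum particles moving on the line. Here the kinetic energy is unbounded, a bounded region can hold any number of particles, and bosons form permutation cycles of any length. For a Bose gas with a general soft potential, even one of finite range, we know of no proof of analyticity outside the low fugacity regime of Ginibre \cite{Gi71}.

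In this article we prove analyticity of the pressure for such gases at all temperatures and chemical potentials, for both statistics and for polynomially decaying potentials.

\subsection{Model and Result}

Fix the number $q\in\N$ of spin states, which we also call colours. The gas in an interval $\Lambda$ is described by the symmetric (bosons) or antisymmetric (fermions) Fock space over $L^2(\Lambda;\C^q)$. On the $N$-particle sector the Hamiltonian is
\[
H_\Lambda=T+U,\qquad T=-\frac12\sum_{i=1}^N\partial_{r_i}^2,\qquad
U=\sum_{i=1}^N v_{\rm ext}(r_i)+\sum_{i<j}v(r_i-r_j),
\]
with Dirichlet boundary conditions. The sum is a form sum. If the form domain is not dense, as for a hard core, then $H_\Lambda$ acts on its closure. Let $\mathbf N$ be the vector of the numbers of particles of each colour. For $\beta>0$ and $\mu\in\R^q$, the grand canonical partition function is
\[
\Xi_L(\beta,\mu):=\tr e^{-\beta(H_{(0,L)}-\mu\cdot\mathbf N)}.
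\]
For $x\in\Z$, let $N_x$ be the number of particles in the \emph{cell} $(x-1,x]$. All potentials are measurable, and we assume the following.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} (Decay) The function $v_{\rm ext}$ is bounded and periodic. We have $v=v_0+v_1$ with even functions $v_0,v_1$, where $v_0:\R\to[0,\infty]$ has bounded support and $|v_1(r)|\le C(1+|r|)^{-\alpha}$ for some $\alpha>2$.
\item\label{A2} (Stability, for bosons only) There are $A>0$ and $B<\infty$ such that
\[
\sum_{i<j}v(r_i-r_j)\ge\sum_{x\in\Z}(AN_x^2-BN_x)
\]
for all configurations. Moreover, $v_0$ is either integrable, or non-integrable in every neighbourhood of the origin.
\end{enumerate}

\begin{theorem}[Analyticity of the Pressure]\label{T:main}
Consider a Fermi gas satisfying \ref{A1}, or a Bose gas satisfying \ref{A1} and \ref{A2}. Then the limit
\[
p(\beta,\mu):=\lim_{L\to\infty}\frac1L\log\Xi_L(\beta,\mu)
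\]
exists, and it is a real analytic function on $(0,\infty)\times\R^q$.
\end{theorem}

The physical pressure is $p/\beta$. Thus the densities, the magnetisation, the energy and the specific heat are analytic as well, and there is no phase transition of any order. The assumptions cover the Lennard-Jones potential, hard rods with a tail, the dipolar potential $|r|^{-3}$, and soft potentials such as $(1+r^6)^{-1}$, with or without an optical lattice. Fermions need no stability assumption, because the Pauli principle supplies one. Bosons do need one, since the ideal Bose gas has infinite pressure at $\mu>0$.

The exponent $\alpha=2$ is where transitions appear in classical chains \cite{Dy69,FS82}, and we do not expect the theorem to hold below it. The theorem concerns the pressure. We do not address uniqueness of the infinite volume state, and contact interactions are not covered by \ref{A1}.

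\subsection{Novelty and Overview of Proof}

Athreya, Drewitz and Sun \cite{ADS24} study a random walk among moving traps by cutting its trajectory into pieces. Each piece, itself a path, is one letter of an uncountable non-compact alphabet. The interaction becomes a potential of summable variation, and the finite volume Gibbs measures become iterates of a transfer operator. That operator is normalised by its leading eigenvalue and compared with approximations of finite memory, as in \cite{Po00}.

Our renewal decomposition of the Feynman--Kac representation of the gas can be described in similar terms, with space in the role of time. The interaction of a cell with all cells at distance at least $k$ is of order $k^{1-\alpha}$, so $\alpha>2$ is the condition of summable variation. The theorems of \cite{ADS24} cannot be applied directly, since they require a bounded real potential. We proceed as follows.

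\begin{itemize}
\item[(i)] \emph{Ruelle--Perron--Frobenius theorem.} We truncate the interaction at a range $R$ and cut the gas at points that are crossed neither by a particle nor by an auxiliary bond. The pieces are independent letters of variable length. Theorem \ref{T:RPF} shows that the normalised transfer operator converges at rate $c/R$, with constants independent of $R$.

\item[(ii)] \emph{Regularity of the alphabet.} To verify the hypotheses of Theorem \ref{T:RPF}, we must show that cuts are frequent. For bosons at $\mu>0$ there is no domination by an ideal gas. Instead we open the permutation cycles near a point and close them again on either side (Claim \ref{C:surgery}). By summable variation, the cost does not depend on $R$. The only a priori input is a bound on the pressure, and no local superstability estimate is needed.

\item[(iii)] \emph{Proof sketch for Theorem \ref{T:main}.} The discarded tail has strength $R^{2-\alpha}$ per correlation length, so it can be restored by a polymer expansion. At complex $\beta$ there is no path measure. However, each polymer weight is a finite combination of traces, and so obeys a crude complex bound. Subharmonicity then carries the sharp real bound to a complex neighbourhood.
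\end{itemize}

\subsection{Related Results in the Literature}

Ginibre \cite{Gi71} proved analyticity at low fugacity in every dimension. Suhov \cite{Su78} constructed the limit Gibbs state for a class of one-dimensional continuum systems. The Bose gas with a pure contact interaction is exactly solvable \cite{YY69,DLP89}. Jansen and Jung \cite{JJ14} analysed the one-dimensional fermionic jellium with non-colliding bridges and a transfer operator on path space. For the superstable Bose gas there are a priori bounds \cite{Pa85} and an infinite volume path measure at every activity \cite{BDM24}, but these do not exclude phase transitions. The work \cite{LR26} uses decimation and a polymer expansion for lattice systems. We do not rely on it.

Several of our tools are adapted from elsewhere. Treating the tail beyond $R$ as a perturbation on the scale $R$ is the strategy of Cassandro and Olivieri \cite{CO81}. The auxiliary bonds are those of Edwards and Sokal \cite{ES88}, and regeneration for chains with long memory goes back to Berbee \cite{Be87}. Our tail bound is a pattern theorem in the spirit of Kesten \cite{Ke63}, proved with a differential inequality as in \cite{AG91}. Theorem \ref{T:RPF} is a version of Kendall's renewal theorem; see \cite{Ba05} for other quantitative forms.

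\medskip
\noindent\textbf{Layout of the rest of the paper:} Section \ref{S:thermo} contains three abstract results. In Section \ref{S:gas} we write the truncated gas as a word of independent letters and estimate the letters. In Section \ref{S:proof} we restore the tail and prove Theorem \ref{T:main}.

\section{Thermodynamic Formalism}\label{S:thermo}

This section does not refer to the gas. We first treat words of independent letters, then weak perturbations with long memory, and finally the passage to complex parameters.

\subsection{Letters of variable length and a Ruelle--Perron--Frobenius theorem}

Let $(S,\nu)$ be a probability space, the \emph{alphabet}, in which each letter $s$ has a length $|s|\in\N$. Put $f_n:=\nu(|s|=n)$. The total weight $u_n$ of the words of length $n$ satisfies
\[
u_0=1,\qquad u_n=\sum_{k=1}^nf_ku_{n-k}.
\]
Equivalently, $u_n=(\mathcal L^n1_{\{0\}})(0)$, where the transfer operator $\mathcal L$ acts on the distance to the end of the current letter. It is given by $(\mathcal Lh)(0)=\sum_nf_nh(n-1)$ and $(\mathcal Lh)(k)=h(k-1)$ for $k\ge1$.

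\begin{theorem}[Uniform Ruelle--Perron--Frobenius]\label{T:RPF}
Let $b\in(0,1)$ and $R\ge1$. Assume that $f_1\ge b$ and $\sum_nnf_ne^{bn/R}\le1/b$. Then $u_\infty:=(\sum_nnf_n)^{-1}\in[b,1]$, and there are $c,C>0$ depending only on $b$ such that
\[
|u_n-u_\infty|\le Ce^{-cn/R},\qquad n\ge0.
\]
\end{theorem}

\begin{proof}
Put $t_k:=\sum_{n>k}f_n$, $\hat f(z):=\sum_nf_nz^n$ and $\hat t(z):=\sum_{k\ge0}t_kz^k=(1-\hat f(z))/(1-z)$. By assumption,
\begin{equation}\label{tk}
\sum_kt_ke^{bk/R}\le\frac1b,\qquad kt_k\le\frac1be^{-bk/R}.
\end{equation}
We first bound $|\hat t|$ from below on the unit circle. Let $z=e^{is}$ with $0<s\le\pi$, and define $\varepsilon$ by $\re(1-\hat f(z))=\sum_nf_n(1-\cos ns)=\varepsilon s$. If $s\ge1$, then $\varepsilon\ge b(1-\cos1)/\pi$. If $s<1$, then $\sin ns\ge0$ for $n<1/s$, and the Cauchy--Schwarz inequality gives
\[
\im\hat f(z)\ge b\sin s-\Big(\sum_{n\ge1/s}f_n\Big)^{1/2}\Big(\sum_nf_n\sin^2ns\Big)^{1/2}\ge\frac{bs}2-s\sqrt{2\varepsilon/b}.
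\]
So either $\varepsilon\ge b^3/32$ or $\im\hat f(z)\ge bs/4$. In all cases $|1-\hat f(z)|\ge c_1s$ with $c_1=c_1(b)>0$. Hence $|\hat t|\ge c_1$ on the unit circle.

Inside the circle $\hat t$ has no zeros, since $|\hat f|<1$ there. By \eqref{tk}, $|\hat t'(z)|\le CR$ for $|z|\le e^{b/2R}$. Thus for a small $c\le b/2$ we have $|\hat t|\ge c_1/2$ on $1\le|z|\le\varrho:=e^{c/R}$. Write $1/\hat t(z)=\sum_kd_kz^k$. Then $u_n=\sum_{k\le n}d_k$ and $u_\infty=\sum_kd_k$. Parseval's identity on $|z|=\varrho$, applied to $(1/\hat t)'=-\hat t'/\hat t^{\,2}$, gives
\[
\sum_kk^2d_k^2\varrho^{2k}\le C\sum_kk^2t_k^2\varrho^{2k}\le CR.
\]
For $n\ge R$, it follows that $|u_n-u_\infty|\le(CR)^{1/2}\varrho^{-n}(\sum_{k>n}k^{-2})^{1/2}\le C\varrho^{-n}$. For $n<R$ we use $|u_n-u_\infty|\le1$.
\end{proof}

\subsection{Perturbations with long memory}

Let $\ell\in\N$. An \emph{edge} is a two-element subset $e$ of $\{1,\dots,\ell\}$, and $[G]$ denotes the set of vertices of a set $G$ of edges. A \emph{shape} is a pair $(G,X)$ with $[G]\subset X\subset\{1,\dots,\ell\}$, such that $X$ is non-empty and is connected by the edges of $G$ together with the nearest neighbour pairs in $X$.

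Consider a finite set of \emph{polymers} $\gamma$, with weights $w(\gamma)\in\C$ and a reflexive symmetric incompatibility relation. Let $\mathcal Z$ be the sum of $\prod w(\gamma)$ over all pairwise compatible families, the empty family included. We use the Koteck\'y--Preiss theorem \cite{KP86}, \cite[Chapter 5]{FV17}. It states that if $a(\cdot)>0$ and
\[
\sum_{\gamma'\text{ incompatible with }\gamma}|w(\gamma')|e^{a(\gamma')}\le a(\gamma)\qquad\text{for all }\gamma,
\]
then $\mathcal Z\ne0$, the cluster expansion of $\log\mathcal Z$ converges, and $|\log\mathcal Z|\le\sum_\gamma|w(\gamma)|e^{a(\gamma)}$. This logarithm is holomorphic in the weights and is real when they are real.

\begin{proposition}\label{P:polymer}
For $c>0$ and $C_0\ge1$ there is $\eta_0>0$, independent of $\ell$, with the following property. Suppose that each polymer has a shape $(G,X)$ with $G\neq\emptyset$, and that the sets $X$ of incompatible polymers intersect. Suppose also that
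\[
\sum_{\gamma\text{ of shape }(G,X)}|w(\gamma)|\le C_0^{|[G]|}e^{-c|X|}\prod_{e\in G}\tau_e,
\qquad\text{where}\quad\max_i\sum_{e\ni i}\tau_e\le\eta_0.
\]
Then the Koteck\'y--Preiss condition holds, and $|\log\mathcal Z|\le c\ell/2$.
\end{proposition}

\begin{proof}
Put $\sigma:=\sum_{m\ge1}me^{-cm/4}$, $D:=\max\{1,2\sigma/c\}$ and $\tau'_e:=DC_0^2\tau_e$. Choose $\eta_0$ so that $DC_0^2\eta_0(1+\sigma)\le c/4$. Let $\sigma_k$ be the maximum over $i$ of the sum of $e^{-c|X|/2}\prod_{e\in G}\tau'_e$ over shapes with $i\in X$ and $|G|\le k$. Here $G=\emptyset$ is allowed, and $\sigma_0\le\sigma$.

Given such a shape, remove the maximal run $I\subset X$ of consecutive integers containing $i$, together with the edges touching $I$. What remains splits into shapes with fewer edges. Each of them can be assigned to a different removed edge that ends in it. If $\sigma_{k-1}\le\sigma$, then
\[
\sigma_k\le\max_i\sum_{I\ni i}e^{-c|I|/2}\prod_{e\cap I\ne\emptyset}\big(1+\tau'_e(1+\sigma)\big)\le\sum_{m\ge1}me^{-cm/2}e^{cm/4}=\sigma.
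\]
So $\sigma_k\le\sigma$ for all $k$. Polymers have $|G|\ge1$ and $|[G]|\le2|G|$. Hence the sum of $|w(\gamma)|e^{c|X|/2}$ over polymers with $i\in X$ is at most $\sigma/D\le c/2$. Now take $a(\gamma)=c|X|/2$.
\end{proof}

\subsection{From real to complex parameters}

\begin{lemma}\label{L:two}
Let $\mathcal O\subset\C^m$ be an open ball with a real centre, and let $\varepsilon\in(0,1)$. There is a concentric ball $\mathcal O'\subset\mathcal O$ with the following property. Let $W$ be a finite sum of moduli of holomorphic functions on $\mathcal O$. If $W\le b_1$ on $\mathcal O\cap\R^m$ and $W\le b_2$ on $\mathcal O$, with $b_1\le b_2$, then $W\le b_1^{1-\varepsilon}b_2^{\varepsilon}$ on $\mathcal O'$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $\mathcal O$, and let $\theta_1+i\theta_2$ be close to the centre, with $\theta_1,\theta_2$ real and $\theta_2\ne0$. The function $\zeta\mapsto\log W(\theta_1+\zeta\theta_2/|\theta_2|)$ is subharmonic near the closed upper half-disc of radius $r/2$. It is at most $\log b_1$ on the diameter and at most $\log b_2$ on the arc. The harmonic measure of the arc, seen from $i|\theta_2|$, tends to $0$ with $|\theta_2|$. The maximum principle concludes the proof.
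\end{proof}

\section{Thermodynamic formalism for the quantum gas}\label{S:gas}

In this section we construct an alphabet for the truncated gas and verify the hypotheses of Theorem \ref{T:RPF}. Write $\theta=(\beta,\mu)$. Fix a point $\theta_0$ and a closed ball $\Theta\subset(0,\infty)\times\R^q$ centred at $\theta_0$. From now on, $c$ and $C$ denote positive constants that depend only on the model and on $\Theta$, and may change from line to line. \emph{They never depend on the range $R$.} Constants that may depend on $R$ are denoted by $C_R$.

\subsection{Reformulating the gas}

A change of the unit of length multiplies $\beta$ and $\mu$ by constants and preserves our assumptions. We may therefore assume that $v_{\rm ext}$ has period one and that $v_0$ vanishes outside $[-\frac12,\frac12]$.

Write $U=U^0+\sum_{x\le y}V_{xy}$, where $U^0:=\sum_{i<j}v_0(r_i-r_j)$. For $x<y$, the term $V_{xy}$ is the $v_1$-interaction between the cells $x$ and $y$. The term $V_{xx}$ is the $v_1$-interaction within the cell $x$, plus the external potential in that cell. With $\psi(k):=C(1+k)^{-\alpha}$ for a suitable fixed $C$, we have
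\begin{equation}\label{Vbar}
|V_{xy}|\le\overline V_{xy}:=\tfrac12\psi(y-x)(N_x^2+N_y^2).
\end{equation}
Let $I=[a,a']$ have integer endpoints. Put $|I|:=a'-a$, and let $\cells I:=\{a+1,\dots,a'\}$ be its set of cells. The \emph{box} of $I$ is $(a+\frac14,a'-\frac14)$. For $R\in\N$, the truncated gas on $I$ lives in this box and has Hamiltonian $T+U_I$, where
\begin{equation}\label{UI}
U_I:=U^0+\sum_{\substack{x,y\in\cells I\\0\le y-x\le R}}V_{xy}+\frac12\sum_{\substack{x\in\cells I,\ y\notin\cells I\\|x-y|\le R}}\psi(|x-y|)N_x^2.
\end{equation}
The last sum is a boundary term, chosen to make the factorisation \eqref{factor} below exact.

\begin{lemma}\label{L:trace}
There are $\kappa>0$ and $R_0$ such that, for $R\ge R_0$, $j\in\{1,2\}$ and $(\beta,h)$ in a compact subset of $(0,\infty)\times\R$,
\[
\tr\exp\Big\{-\beta\Big[T+j\Big(U_I-\kappa\sum_xN_x^2\Big)-hN\Big]\Big\}\le e^{C|I|}.
\]
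Here $C$ depends only on the model and on the compact set.
\end{lemma}

\begin{proof}
For bosons, take $\kappa=A/4$ and choose $R_0$ with $\sum_{k>R_0}\psi(k)\le A/4$. Then $U_I-\kappa\sum_xN_x^2\ge\sum_x(\frac A2N_x^2-CN_x)$. For fermions, take $\kappa=1$, so that $U_I-\kappa\sum_xN_x^2\ge-C\sum_xN_x^2$. Now bound $T$ from below by the kinetic energy with Neumann conditions on every cell. By the min-max principle, the trace is at most a product over the cells. In one cell, the $k$-particle trace of $e^{-\beta T}$ is at most $C^k$. For fermions it is at most $C^ke^{-ck^3}$, since the ground state energy is at least $ck^3-C$. In both cases the sum over $k$ converges.
\end{proof}

We next recall the Feynman--Kac representation \cite{Gi71}. A \emph{configuration} $\omega$ consists of a finite set $\xi$ of coloured points of $\R$, a colour-preserving permutation $\sigma$ of $\xi$, and for each $r\in\xi$ a path $\omega_r$ of duration $\beta$ from $r$ to $\sigma(r)$. We call these paths \emph{bridges}. The free measure is
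\begin{equation}\label{free}
\Gamma^0(\dd\omega):=\mathsf D\xi\sum_\sigma\prod_{r\in\xi}W_{r,\sigma(r)}(\dd\omega_r).
\end{equation}
Here $\mathsf D\xi=\sum_N\frac1{N!}(\text{Lebesgue}\otimes\text{counting})^{\otimes N}$, and $W_{r,r'}$ is the Brownian bridge measure of total mass $(2\pi\beta)^{-1/2}e^{-(r-r')^2/2\beta}$. Time integrals along the bridges are denoted by calligraphic letters, as in $\mathcal U_I=\int_0^\beta U_I\,\dd t$. We also put $m_x:=\int_0^\beta N_x^2\,\dd t$ and $M:=\sum_xm_x$.

Let $1_I(\omega)$ indicate that all bridges stay in the box of $I$ and, for fermions, that no two bridges of the same colour meet. Set
\[
\Gamma_I:=1_I\,e^{\beta\mu\cdot\mathbf N-\mathcal U_I}\,\Gamma^0.
\]
Its total mass is $\tr e^{-\beta(T+U_I-\mu\cdot\mathbf N)}$. For fermions this uses the fact that, on the line, antisymmetry amounts to a Dirichlet condition where two particles of the same colour coincide \cite{KM59}. For unbounded $v_0$ the formula follows by monotone convergence. The same representation holds with any other potential that is bounded below on each sector.

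We enlarge $\Gamma_I$, without changing its mass, by adding \emph{bonds}. There is one bond for each pair $x<y$ in $\cells I$ with $y-x\le R$. Given $\omega$, the bonds are independent, and $(x,y)$ is closed with probability $e^{-(\overline{\mathcal V}_{xy}-\mathcal V_{xy})}$. Closing a bond thus replaces $V_{xy}$ by $\overline V_{xy}$ in the weight.

An integer $a$ in the interior of $I$ is a \emph{cut} if no bridge visits $[a-\frac14,a+\frac14]$ and all bonds with $x\le a<y$ are closed. The core $v_0$ does not act across a cut. Hence \eqref{Vbar} and \eqref{UI} give
\begin{equation}\label{factor}
1_{\{a\text{ is a cut}\}}\,\Gamma_{[a',a'']}=\Gamma_{[a',a]}\otimes\Gamma_{[a,a'']}.
\end{equation}

Write $\Gamma_n:=\Gamma_{[0,n]}$, and let $Z_n$ be its mass, with $Z_0:=1$. We have $1\le Z_n\le e^{Cn}$, by the empty configuration and Lemma \ref{L:trace}. Also $Z_{n+k}\ge Z_nZ_k$. Therefore
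\[
p_R:=\lim_n\tfrac1n\log Z_n=\sup_n\tfrac1n\log Z_n\in[0,C].
\]

A \emph{letter} of length $n$ is a configuration of bridges and bonds on $[0,n]$ without cuts. The letters form our alphabet $S$, and we equip it with the measure
\[
\nu:=\sum_{n\ge1}e^{-p_Rn}\,1_{\{\text{no cut}\}}\Gamma_n.
\]
By \eqref{factor} and periodicity, $e^{-p_Rn}\Gamma_n$ is the product measure on words of length $n$. With $Z_n^{\rm irr}:=\Gamma_n(\text{no cut})$, we thus have
\[
f_n=e^{-p_Rn}Z_n^{\rm irr},\qquad u_n=e^{-p_Rn}Z_n\le1,\qquad u_n=\sum_{k=1}^nf_ku_{n-k}.
\]

\subsection{Regularity of the alphabet}

For $\lambda>0$, define the tilted weights
\[
\tilde f_n:=e^{-p_Rn}\,\Gamma_n\big(e^{\lambda M/R}1_{\{\text{no cut}\}}\big),\qquad
\tilde u_n:=e^{-p_Rn}\,\Gamma_n\big(e^{\lambda M/R}\big).
\]

\begin{proposition}\label{P:reg}
There are $\lambda,b\in(0,1)$ and $R_0$ such that, for all $R\ge R_0$ and $\theta\in\Theta$:
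\begin{enumerate}[label=\alph*)]
\item $\nu$ is a probability measure and $f_1\ge b$;
\item $\sum_nn\tilde f_ne^{bn/R}\le1/b$;
\item $\tilde u_n\le e^{Cn/R}$ for all $n$.
\end{enumerate}
\end{proposition}

Since $f_n\le\tilde f_n$, Theorem \ref{T:RPF} then applies. With $g_n:=u_n/u_\infty-1$, it gives
\begin{equation}\label{gn}
b\le u_\infty\le1,\qquad|g_n|\le Ce^{-cn/R}.
\end{equation}

The proof rests on two claims, which are proved in Section \ref{S:claims}. The first concerns the quantity
\[
\mathcal B:=M+\sum_{r\in\xi}(1+\diam\omega_r)^2,
\]
where $\diam\omega_r$ is the diameter of the range of the bridge.

\begin{claim}\label{C:global}
There is $\delta\in(0,1)$ such that $\Gamma_n(e^{\delta\mathcal B})\le e^{Cn}$ for all $n$ and all large $R$.
\end{claim}

For an integer $K\ge2$, call $a\in\Z$ \emph{good} if the following hold:
\begin{enumerate}[label=(G\arabic*)]
\item every bridge that visits $[a-1,a+1]$ stays in $[a-K,a+K]$;
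\item at most $K^2$ bridges visit $[a-K-2,a+K+2]$;
\item $\sum_x(1+|x-a|)^{1-\alpha}m_x\le K$.
\end{enumerate}
A bridge of diameter $d$ can violate (G1) only if $d>K-1$, and then for at most $d+3$ values of $a$. It is counted in (G2) for at most $d+2K+5$ values of $a$. Since $\alpha>2$, the weights in (G3) are summable. By Markov's inequality,
\begin{equation}\label{bad}
\#\{a:a\text{ is not good}\}\le C\mathcal B/K.
\end{equation}

\begin{claim}\label{C:surgery}
Let $R\ge K+2$ and $K+2\le a\le n-K-2$. Let $\chi,\chi'\ge0$ be functions of the set of cuts, such that $\chi(\mathcal C)\le\chi'(\mathcal C')$ whenever $\mathcal C$ and $\mathcal C'$ agree outside $[a-2R,a+2R]$. Then
\[
\Gamma_n\big(\chi\,1_{\{a\text{ is good}\}}\big)\le C_K\,\Gamma_n\big(\chi'\,1_{\{a\text{ is a cut}\}}\big),
\]
where $C_K$ depends only on $K$, the model and $\Theta$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{P:reg}]
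\emph{Step 1: good points are frequent.} Let $0\le\chi\le1$ be a function of the cuts with $\Gamma_n(\chi)\ge e^{-n}$, and let $\Q:=\chi\Gamma_n/\Gamma_n(\chi)$. Jensen's inequality and Claim \ref{C:global} give
\begin{equation}\label{QB}
\Q(\mathcal B)\le\delta^{-1}\log\Q(e^{\delta\mathcal B})\le Cn.
\end{equation}
By \eqref{bad}, we can fix $K$, independently of $R$, $n$, $\chi$ and $\theta$, so that the expected number of points that are not good is at most $n/12$. For $n\ge n_0:=12(K+2)$, it follows that
\begin{equation}\label{good}
\sum_{n/3\le a\le2n/3}\Q(a\text{ is good})\ge n/6.
\end{equation}
From now on $R\ge K+2$.

\emph{Step 2: the mean length.} Apply \eqref{good} and Claim \ref{C:surgery} with $\chi=\chi'=1$. By \eqref{factor} we get
\[
\sum_{a=0}^nu_au_{n-a}\ge c\,n\,u_n.
\]
After decreasing $c$, this also holds for $n<n_0$, because of the term $a=0$. For $0<t<1$, let $\hat u(t):=\sum_nu_nt^n=1/(1-\hat f(t))$. We have shown that $\hat u^2\ge c\,t\,\hat u'=c\,t\,\hat f'\hat u^2$. Letting $t\uparrow1$ yields
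\begin{equation}\label{mean}
\sum_nnf_n\le C,\qquad\sum_nf_n\le1.
\end{equation}

\emph{Step 3: the tail.} We show that
\begin{equation}\label{tail}
f_n\le Cn^{-2}e^{-cn/R}\qquad\text{for }n\ge25R.
\end{equation}
This is clear if $Z_n^{\rm irr}<e^{-n}$, so assume the opposite. Let $E$ be the event that all cuts lie in $(n/4,3n/4)$. Let $\mathcal N$ be the number of intervals $((i-1)R,iR]$ that contain a cut. For $t\in[\frac12,1]$, put $\chi_t:=1_E\,t^{\mathcal N}$ and $\Psi(t):=\Gamma_n(\chi_t)$. Then $\Psi(t)\ge Z_n^{\rm irr}$, so \eqref{good} holds for the corresponding measure $\Q_t$.

Let $a\in[n/3,2n/3]$. Changing the cuts within $[a-2R,a+2R]$ does not affect $E$, and changes $\mathcal N$ by at most $5$. So Claim \ref{C:surgery} applies with $\chi=\chi_t$ and $\chi'=32\chi_t$. The expected number of cuts under $\Q_t$ is therefore at least $cn$, and
\[
t\,\Psi'(t)/\Psi(t)=\Q_t(\mathcal N)\ge cn/R.
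\]
Integrating over $t$ gives $Z_n^{\rm irr}\le\Psi(\frac12)\le e^{-cn/R}\Psi(1)$.

A word in $E$ is either a single letter, or its first and last letters are both longer than $n/4$. Since $u_k\le1$, the bound \eqref{mean} gives
\[
e^{-p_Rn}\Psi(1)\le f_n+\Big(\sum_{k>n/4}f_k\Big)^2\le f_n+Cn^{-2}.
\]
Thus $(e^{cn/R}-1)f_n\le Cn^{-2}$, which proves \eqref{tail}.

By \eqref{tail}, $\hat f$ converges beyond $t=1$. If $\hat f(1)<1$, then $\hat u$ would also converge beyond $t=1$, contradicting the definition of $p_R$. So $\nu$ is a probability measure. Moreover $f_1\ge e^{-p_R}\ge c$, and a) follows. Using \eqref{mean} for $n<25R$ and \eqref{tail} for $n\geq25R$, we also obtain a constant $c_2\in(0,1)$ with
\begin{equation}\label{expmom}
\sum_nnf_ne^{c_2n/R}\le C.
\end{equation}

\emph{Step 4: the tilt.} By Claim \ref{C:global}, there is $C_1$ with $\Gamma_n(e^{\delta M/2}1_{\{M>C_1n\}})\le e^{-n}$. For $\lambda\le\delta/2$, this gives $\tilde f_n\le f_ne^{\lambda C_1n/R}+e^{-n}$. If also $\lambda C_1\le c_2/2$, then b) follows from \eqref{expmom}. Finally, H\"older's inequality with $s=\lambda/(\delta R)$ gives $\tilde u_n\le u_n^{1-s}\,\Gamma_n(e^{\delta M})^s\le e^{Cn/R}$, which is c).
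\end{proof}

\subsection{Proof of Claims \ref{C:global} and \ref{C:surgery}}\label{S:claims}

\begin{proof}[Proof of Claim \ref{C:global}]
Let $I=[0,n]$ and $\varepsilon>0$. By the Cauchy--Schwarz inequality,
\[
\Gamma_n(e^{\delta\mathcal B})^2\le
\int1_I\,\varepsilon^{-N}e^{2\beta\mu\cdot\mathbf N-2\mathcal U_I+2\delta M}\,\dd\Gamma^0\;
\int1_I\,\varepsilon^{N}\prod_{r\in\xi}e^{2\delta(1+\diam\omega_r)^2}\,\dd\Gamma^0.
\]
For $\delta\le\kappa$ and fixed $\varepsilon$, the first factor is at most $e^{Cn}$ by Lemma \ref{L:trace} with $j=2$.

The diameter of a bridge from $r$ to $r'$ is at most $|r-r'|$ plus a random variable with Gaussian tails. So for small $\delta$,
\[
k(r,r'):=\int e^{2\delta(1+\diam)^2}\,\dd W_{r,r'}\le Ce^{-c(r-r')^2}.
\]
The $j$-fold convolution therefore satisfies $k^{*j}(r,r)\le C^j$. Decomposing $\sigma$ into cycles, we bound the second factor by $\exp\{qn\sum_{j\ge1}(C\varepsilon)^j/j\}$. This is at most $e^{Cn}$ if $\varepsilon$ is small.
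\end{proof}

\begin{proof}[Proof of Claim \ref{C:surgery}]
In this proof constants may depend on $K$. Put $J:=(a-K-1,a+K+1)$.

\emph{Splitting a configuration.} A subfamily $\omega'$ of the bridges of a configuration consists of closed cycles and of open chains. Each open chain has a first and a last point. Let $\mathcal M$ be the measure on such families given by the right-hand side of \eqref{free}, where $\sigma$ now ranges over the partially defined colour-preserving injections of $\xi$ that leave no point isolated. Given $\omega'$, let
\[
\Gamma^0_{\omega'}:=\mathsf D\xi''\sum_\sigma\prod_rW_{r,\sigma(r)},
\]
where $\sigma$ ranges over the colour-preserving bijections from $\xi''\cup\{\text{last points}\}$ to $\xi''\cup\{\text{first points}\}$. Under $\mathsf D\xi$, summing over the subsets of $\xi$ is the same as integrating a subset and its complement independently. Hence, for $F\ge0$,
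\begin{equation}\label{split}
\int\sum_{\omega'\subset\omega}F(\omega',\omega\setminus\omega')\,\Gamma^0(\dd\omega)
=\int\mathcal M(\dd\omega')\int\Gamma^0_{\omega'}(\dd\omega'')\,F(\omega',\omega'').
\end{equation}

\emph{Admissible families.} Call $\omega'$ \emph{admissible} if its bridges avoid $[a-1,a+1]$, it satisfies (G2) and (G3), and all its first and last points lie in $[a-K,a+K]$. For fermions, and for bosons with non-integrable $v_0$, we require in addition that $\omega'$ has no open chains.

Suppose that $a$ is good for $\omega$, and let $\omega''$ be the family of bridges that visit $[a-1,a+1]$. Then $\omega':=\omega\setminus\omega''$ is admissible, for $\Gamma_n$-almost every such $\omega$. Indeed, in the two special cases $\sigma$ is the identity, since otherwise two bridges of the same colour would meet. For fermions this is forbidden. For non-integrable $v_0$ it almost surely makes $\mathcal U^0$ infinite, because the difference of the two bridges then has a local time that is bounded below near $0$.

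An admissible family has at most $K^2$ open chains, and each lies on one side of $a$. A \emph{closing} $\omega^*$ of $\omega'$ consists of one bridge for each open chain. This bridge goes from the last point of the chain to its first point, and stays in $J\setminus[a-\frac14,a+\frac14]$. Then $\omega'\cup\omega^*$ is a configuration, and at most $2K^2$ of its bridges visit $J$.

\emph{Comparison of weights.} Call a term of $U_{[0,n]}-U^0$ \emph{affected} if it involves a cell meeting $J$, or if it is a term $V_{xy}$ with $x\le a<y$. The corresponding bonds are also called affected. Since $\sum_{j\ge k}\psi(j)\le C(1+k)^{1-\alpha}$, the affected terms, with $\overline V_{xy}$ in place of $V_{xy}$, have total time integral at most
\[
C\sum_x(1+|x-a|)^{1-\alpha}m_x,
\]
uniformly in $R$. By (G3), this is bounded by a constant for $\omega$. The same is true for $\omega'\cup\omega^*$, where $m_x\le4\beta K^4$ in the cells meeting $J$.

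The unaffected terms are the same for $\omega$, $\omega'$ and $\omega'\cup\omega^*$. Moreover, $\omega'$ and the unaffected bonds determine the cuts outside $[a-2R,a+2R]$. Let $\chi^*$ be the maximum of $\chi$ over all sets of cuts consistent with this information. Then $\chi\le\chi^*\le\chi'$. Let $Y(\omega')$ be the product of three factors:
\begin{itemize}
\item $1_{[0,n]}(\omega')\,e^{\beta\mu\cdot\mathbf N(\omega')-\mathcal U^0(\omega')}$, where $\mathbf N$ counts bridges;
\item the Boltzmann factor of the unaffected terms;
\item the average of $\chi^*$ over the unaffected bonds.
\end{itemize}

\emph{Upper bound.} We have $\mathcal U^0(\omega)\ge\mathcal U^0(\omega')$ and $1_{[0,n]}(\omega)\le1_{[0,n]}(\omega')$. The family $\omega''$ has at most $K^2$ bridges, all contained in $J$. The $\Gamma^0_{\omega'}$-mass of such families is bounded by a constant. So \eqref{split} gives
\begin{equation}\label{up}
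\Gamma_n\big(\chi\,1_{\{a\text{ is good}\}}\big)\le C\int_{\text{admissible}}Y\,\dd\mathcal M.
\end{equation}

\emph{Lower bound.} If all affected bonds are closed, then $a$ is a cut for $\omega'\cup\omega^*$. A given configuration can be written as an admissible family plus a closing in at most $2^{2K^2}$ ways. So \eqref{split} gives
\begin{equation}\label{down}
\Gamma_n\big(\chi'\,1_{\{a\text{ is a cut}\}}\big)\ge c\int_{\text{admissible}}\mathcal M(\dd\omega')\,Y(\omega')\int_{\text{closings}}e^{-\mathcal E}\,\prod\dd W,
\end{equation}
where $\mathcal E$ is the $v_0$-energy of the pairs that involve a bridge of $\omega^*$.

It remains to bound the inner integral from below. It equals $1$ if there are no open chains, so we may assume that the particles are bosons and that $v_0$ is integrable. The endpoints of a closing bridge are at distance at least $\frac34$ from the boundary of the interval in which it must stay. So the closings have total mass at least $c$. For any fixed path $\gamma$,
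\[
\int W_{r,r'}(\dd\omega_r)\int_0^\beta v_0(\omega_r(t)-\gamma(t))\,\dd t\le\int_0^\beta\frac{\|v_0\|_1\,\dd t}{2\pi\sqrt{t(\beta-t)}}=\frac{\|v_0\|_1}2.
\]
By (G2), only boundedly many pairs contribute to $\mathcal E$. Hence $\int\mathcal E\prod\dd W\le C$, and Jensen's inequality bounds the inner integral from below by a positive constant. The claim follows from \eqref{up} and \eqref{down}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We now restore the interactions of range larger than $R$. We first set up a polymer expansion and state three lemmas about it. We then deduce the theorem, and prove the lemmas in Section \ref{S:lemmas}.

Let $n=\ell R$ with $\ell\ge3$, and divide $[0,n]$ into the \emph{blocks} $B_i:=[(i-1)R,iR]$. For an edge $e=\{i,j\}$ with $i<j$, let $V_e$ be the sum of $V_{xy}$ over $x\in\cells{B_i}$ and $y\in\cells{B_j}$ with $y-x>R$. Such pairs satisfy $y-x\ge(j-i)R/2$. So \eqref{Vbar} gives
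\[
|V_e|\le\frac{\tau_e^2}R\sum_{x\in\cells{B_i}\cup\cells{B_j}}N_x^2,\qquad\tau_e:=CR^{1-\alpha/2}(j-i)^{-\alpha/2}.
\]
Since $\alpha>2$, we have $\sum_{e\ni i}\tau_e\le\eta_R:=CR^{1-\alpha/2}$, and $\eta_R\to0$ as $R\to\infty$. We take $R\ge R_0$ so large that $\eta_R\le\min\{\frac12,\lambda,\frac\kappa2\}$. For any set $G$ of edges,
\begin{equation}\label{tV}
\sum_{e\in G}|t_eV_e|\le\frac{\eta_R}R\sum_{i\in[G]}\sum_{x\in\cells{B_i}}N_x^2\qquad\text{whenever }|t_e|\le1/\tau_e.
\end{equation}

Put $\widehat Z_n:=\Gamma_n(e^{-\sum_e\mathcal V_e})$. This is the partition function of the original gas in the box of $[0,n]$, with the boundary term of \eqref{UI} added. That term is non-negative, and it vanishes when all particles lie in $(R,n-R)$. Therefore
\begin{equation}\label{sandwich}
\Xi_{n-2R}\le\widehat Z_n\le\Xi_n.
\end{equation}

For a set $G$ of edges, let $\Phi_G:=\prod_{e\in G}(e^{-\mathcal V_e}-1)$, and call the blocks $B_i$ with $i\in[G]$ \emph{marked}. A \emph{diagram} is a triple $\gamma=(G,\mathcal I,\mathcal J)$ of the following kind.
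\begin{itemize}
\item $G$ is a non-empty set of edges.
\item $\mathcal I$ is a family of disjoint closed subintervals of $[0,n]$ with integer endpoints, called \emph{islands}. Every marked block lies in an island, and every island contains a marked block.
\item $\mathcal J$ is a subset of the $|\mathcal I|+1$ \emph{gaps}. These are the closed intervals between consecutive islands, from $0$ to the first island, and from the last island to $n$. The two outer gaps may have length zero.
\end{itemize}
Let $E_\gamma$ be the event that every letter in every island shares a cell with a marked block. The weight of the diagram is
\begin{equation}\label{weight}
w(\gamma):=u_\infty^{|\mathcal I|}\prod_{J\in\mathcal J}g_{|J|}\int1_{E_\gamma}\Phi_G\prod_{I\in\mathcal I}e^{-p_R|I|}\,\dd\Gamma_I.
\end{equation}

The \emph{body} of $\gamma$ is the union of the intervals in $\mathcal I$ and $\mathcal J$. A diagram is a \emph{polymer} if the edges of $G$ join the components of its body into one connected set. Two polymers are compatible if their bodies are disjoint. The shape of a polymer is $(G,X)$, where $X$ is the set of $i$ such that $B_i$ meets the body. It is a shape in the sense of Section \ref{S:thermo}, and the sets $X$ of incompatible polymers intersect. Let $\mathcal Z_n$ be the polymer partition function.

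\begin{lemma}\label{L:rep}
For $\theta\in\Theta$, we have $e^{-p_Rn}\widehat Z_n=u_\infty(g_n+\mathcal Z_n)$.
\end{lemma}

The next lemma is the sharp bound for real parameters.

\begin{lemma}\label{L:real}
There are $c_0>0$ and $C_0\ge1$, independent of $R$ and $\ell$, such that for $\theta\in\Theta$ and every shape,
\[
\sum_{\gamma\text{ of shape }(G,X)}|w(\gamma)|\le C_0^{|[G]|}e^{-c_0|X|}\prod_{e\in G}\tau_e.
\]
\end{lemma}

The last lemma is the crude bound for complex parameters.

\begin{lemma}\label{L:complex}
For each large $R$ there is a ball $\mathcal O\subset\C^{1+q}$ centred at $\theta_0$, independent of $\ell$, to which $p_R$ and all the weights $w(\gamma)$ extend holomorphically. On $\mathcal O$,
\[
\sum_{\gamma\text{ of shape }(G,X)}|w(\gamma)|\le C_R^{|X|}\prod_{e\in G}2\tau_e.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first show that the limit exists. By \eqref{tV}, $\sum_e|\mathcal V_e|\le\lambda M/R$. So Proposition \ref{P:reg} c) gives $\widehat Z_n\le e^{p_Rn+Cn/R}$. Jensen's inequality and \eqref{QB} give $\widehat Z_n\ge Z_ne^{-Cn/R}$. Now use \eqref{sandwich} and the monotonicity of $\Xi_L$ in $L$. All limit points of $L^{-1}\log\Xi_L$ lie within $C/R$ of $p_R$. As $R$ is arbitrary, the limit $p$ exists, and $n^{-1}\log\widehat Z_n\to p$ for each $R$.

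After decreasing $c_0$, we may assume by \eqref{gn} that $|g_n|\le Ce^{-c_0\ell}$. Let $\eta_0$ be given by Proposition \ref{P:polymer} for the constants $c_0/2$ and $C_0$. It does not depend on $R$, so we can now fix $R$ with $2\eta_R\le\eta_0$.

Take the ball $\mathcal O$ of Lemma \ref{L:complex} so small that its real points lie in $\Theta$, and assume that $C_R\ge C_0$. For each shape, apply Lemma \ref{L:two} to the sum of $|w(\gamma)|/\prod_{e\in G}2\tau_e$, with
\[
b_1=C_0^{|[G]|}e^{-c_0|X|},\qquad b_2=C_R^{|X|}.
\]
Choose $\varepsilon$ so that $\varepsilon(c_0+\log C_R)\le c_0/2$. We obtain a ball $\mathcal O'$, independent of the shape and of $\ell$, on which
\[
\sum_{\gamma\text{ of shape }(G,X)}|w(\gamma)|\le C_0^{|[G]|}e^{-c_0|X|/2}\prod_{e\in G}2\tau_e.
\]
By Proposition \ref{P:polymer}, $\log\mathcal Z_n$ is holomorphic on $\mathcal O'$, and $|\log\mathcal Z_n|\le c_0\ell/4$ there.

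For real $\theta\in\mathcal O'$, this gives $\mathcal Z_n\ge e^{-c_0\ell/4}$, so $g_n/\mathcal Z_n\to0$. By Lemma \ref{L:rep},
\[
\frac1n\log\mathcal Z_n(\theta)\longrightarrow p(\theta)-p_R(\theta).
\]
The functions on the left are holomorphic and uniformly bounded on $\mathcal O'$. By Montel's theorem, $p-p_R$ has a holomorphic extension to $\mathcal O'$. So does $p_R$, by Lemma \ref{L:complex}. Hence $p$ is real analytic near $\theta_0$, and $\theta_0$ was arbitrary.
\end{proof}

\subsection{Proof of Lemmas \ref{L:rep}, \ref{L:real} and \ref{L:complex}}\label{S:lemmas}

\begin{proof}[Proof of Lemma \ref{L:rep}]
Expand $e^{-\sum_e\mathcal V_e}=\sum_G\Phi_G$. The term $G=\emptyset$ contributes $u_n=u_\infty(1+g_n)$ to $e^{-p_Rn}\widehat Z_n$.

Let $G\ne\emptyset$. Consider the letters that share a cell with a marked block, and let $\mathcal I$ be the family of components of the union of their intervals. The function $\Phi_G$ depends only on these letters. By \eqref{factor}, the configurations with a given $\mathcal I$ are obtained by filling the islands subject to $E_\gamma$, and filling the gaps with arbitrary words. A gap $J$ therefore contributes $u_{|J|}=u_\infty(1+g_{|J|})$. Expand the product over the gaps, and let $\mathcal J$ be the set of gaps for which $g_{|J|}$ is chosen. This gives
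\[
e^{-p_Rn}\widehat Z_n=u_\infty\Big(1+g_n+\sum_{\text{diagrams }\gamma}w(\gamma)\Big).
\]

Every diagram decomposes uniquely into polymers with disjoint bodies. Conversely, the union of a non-empty compatible family is a diagram, because a gap in the body of one polymer contains no island of another. The weight \eqref{weight} is multiplicative under this decomposition. So the sum over diagrams equals $\mathcal Z_n-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:real}]
Write $k:=|[G]|$. By convexity, $|e^{-s}-1|\le\tau e^{|s|/\tau}$ for $0<\tau\le1$. With \eqref{tV} and $\eta_R\le\lambda$, this gives
\[
|\Phi_G|\le\prod_{e\in G}\tau_e\;\exp\Big\{\frac\lambda R\sum_{I\in\mathcal I}\sum_{x\in\cells I}m_x\Big\}.
\]

The marked blocks have at most $2k$ endpoints. Call a letter \emph{straddling} if its interval contains one of these endpoints in its interior. Let $\mathcal D$ be the family of intervals of the straddling letters. On $E_\gamma$, every other letter lies inside a marked block. So $\mathcal D$ determines $\mathcal I$. The part of a marked block not covered by $\mathcal D$ is filled by a word of length at most $R$. By Proposition \ref{P:reg} c), the configurations with a given $\mathcal D$ contribute at most
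\[
C^k\prod_{e\in G}\tau_e\prod_{D\in\mathcal D}\tilde f_{|D|}
\]
to the modulus of the integral in \eqref{weight}.

There are at most $k$ islands, and so at most $2^{k+1}$ choices of $\mathcal J$. By \eqref{gn}, the prefactor in \eqref{weight} is at most $C^k\exp\{-c_0\sum_{J\in\mathcal J}|J|/R\}$ in modulus, for some $c_0\le b$. The body has at most $k$ components, and a component of length $l$ meets at most $l/R+2$ blocks. Hence
\[
|X|\le3k+\frac1R\Big(\sum_{D\in\mathcal D}|D|+\sum_{J\in\mathcal J}|J|\Big).
\]
Combining these bounds, the sum in the lemma is at most
\[
C^ke^{-c_0|X|}\prod_{e\in G}\tau_e\;\sum_{\mathcal D}\prod_{D\in\mathcal D}\tilde f_{|D|}\,e^{c_0|D|/R}.
\]
Assign each $D\in\mathcal D$ to the leftmost endpoint of a marked block in its interior. At most $j$ intervals of length $j$ can be assigned to a given point. So the last sum is at most $(1+\sum_jj\tilde f_je^{c_0j/R})^{2k}$, which is at most $C^k$ by Proposition \ref{P:reg} b).
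\end{proof}

\begin{proof}[Proof of Lemma \ref{L:complex}]
\emph{Step 1: the integrals.} Let $I_1,\dots,I_m$ be intervals with integer endpoints, disjoint interiors and total length $l$. Let $G$ be a possibly empty set of edges whose marked blocks are covered by these intervals. Let $\chi$ be a function of the cuts with $|\chi|\le1$. We show that
\begin{equation}\label{holo}
\theta\mapsto\int\chi\,\Phi_G\prod_j\dd\Gamma_{I_j}
\end{equation}
extends holomorphically to a fixed complex ball around $\theta_0$, and is bounded there by $e^{Cl}\prod_{e\in G}2\tau_e$.

By M\"obius inversion, $\chi$ is a linear combination of the indicators that all points of a given set are cuts. The moduli of the coefficients sum to at most $3^l$. By \eqref{factor}, each such indicator merely subdivides the intervals. We may therefore assume that $\chi=1$.

Let $H:=\sum_j(T+U_{I_j})$ act on the tensor product of the Fock spaces of the boxes. For real $\theta$ and real $t=(t_e)_{e\in G}$ with $|t_e|<1/\tau_e$, the Feynman--Kac formula gives
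\[
F(\theta,t):=\int e^{-\sum_et_e\mathcal V_e}\prod_j\dd\Gamma_{I_j}=\tr e^{-\mathsf K},\qquad
\mathsf K:=\beta\Big(H-\mu\cdot\mathbf N+\sum_et_eV_e\Big).
\]
Now let $\theta$ and $t$ be complex, with $|t_e|<1/\tau_e$ and with $\theta$ so close to $\theta_0$ that $|\beta|\le2\re\beta$. By \eqref{tV} and $\eta_R\le\kappa/2$, we have, in the sense of forms,
\begin{equation}\label{ReK}
\re\mathsf K\ge(\re\beta)\Big(H-\kappa\sum_xN_x^2-CN\Big).
\end{equation}

Let $\Pi_s$ be finite rank projections onto spans of joint eigenvectors of $H$ and $\mathbf N$, increasing to the identity. Let $F_s(\theta,t)$ be the trace of $e^{-\Pi_s\mathsf K\Pi_s}$ on the range of $\Pi_s$. This is an entire function. For any matrix $\mathsf A$ we have $|\tr e^{-\mathsf A}|\le\tr e^{-\re\mathsf A}$, as one sees by bringing $\mathsf A$ to triangular form and applying Jensen's inequality to the diagonal entries. So \eqref{ReK}, the min-max principle and Lemma \ref{L:trace} give $|F_s|\le e^{Cl}$.

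For real parameters $F_s\uparrow F$, by the Rayleigh--Ritz principle, because the $V_e$ are bounded on each sector. By Montel's theorem, $F$ extends holomorphically, with $|F|\le e^{Cl}$.

Finally, \eqref{holo} is obtained from $F$ by taking the difference between $t_e=1$ and $t_e=0$ in each variable. By the Schwarz lemma on the disc of radius $1/\tau_e$, each difference gains a factor $2\tau_e$. This completes Step 1.

\emph{Step 2: the leading eigenvalue.} By Step 1 with $G=\emptyset$, the functions $Z_j$ and $Z_j^{\rm irr}$ are holomorphic near $\theta_0$ and bounded by $e^{Cj}$. For real parameters, $p_R$ is convex in $(\beta,\beta\mu)$, and hence continuous. So Proposition \ref{P:reg} b) gives
\[
Z_j^{\rm irr}(\theta)\le Ce^{(p_R(\theta_0)-b/2R)j}
\]
for real $\theta$ in a neighbourhood of $\theta_0$ that depends on $R$. By Lemma \ref{L:two}, the modulus of $Z_j^{\rm irr}$ obeys the same bound on a complex neighbourhood, with $b/4R$ in place of $b/2R$. Therefore
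\[
\mathsf F(\zeta,\theta):=\sum_{j\ge1}Z_j^{\rm irr}(\theta)e^{-\zeta j}
\]
is holomorphic near $(p_R(\theta_0),\theta_0)$. For real $\theta$ we have $\mathsf F(p_R,\theta)=1$ and $\partial_\zeta\mathsf F(p_R,\theta)=-1/u_\infty\ne0$. By the implicit function theorem, $p_R$ and $u_\infty$ extend holomorphically to a ball $\mathcal O$ around $\theta_0$. After shrinking $\mathcal O$, the functions $p_R$, $u_\infty$ and $1/u_\infty$ are bounded on it. Then $g_j=e^{-p_Rj}Z_j/u_\infty-1$ is holomorphic on $\mathcal O$, and $|g_j|\le C_R^{j+1}$.

\emph{Step 3: conclusion.} A polymer of shape $(G,X)$ has at most $|X|$ islands, and its body has length at most $R|X|$. Apply Step 1 with $\chi=1_{E_\gamma}$, and Step 2 to the remaining factors in \eqref{weight}. This shows that $w(\gamma)$ is holomorphic on $\mathcal O$, with $|w(\gamma)|\le C_R^{|X|}\prod_{e\in G}2\tau_e$. There are at most $C_R^{|X|}$ polymers of a given shape, and the lemma follows.
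\end{proof}

\end{document}
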